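\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\sf Final State Interaction in $B\rightarrow K\pi$ Decays\\
Summed over All States of the Weak Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Meson exchange estimates of rescattering in $B\to K\pi$ keep a few
intermediate states, such as $K^*\rho$ or $K\pi$. We sum the absorptive part
over all hadronic states created by the light weak current, for a given recoil
meson and an exchanged meson of any spin $J$. Relative to the tree amplitude, a
single channel is of order $m_B^{2J-2}$. We prove that the sum is
$O(m_B^{-2+2\eta})$ for every $J$ and every $\eta>0$, provided the form factors
are analytic and obey the QCD scaling laws. Vector and tensor exchanges
therefore cancel between channels. For pion exchange with a recoiling $\rho$
we find the leading term of the sum. Its ratio to the $K^*\rho$ term does not
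depend on the cut-off.
\end{abstract}
{\bf PACS numbers 13.25.Hw, 11.55.Hx, 11.30.Er}

\newpage
\noindent{\bf\large Introduction}\\

Charmless $B$ decays test the CKM description of CP violation only as far as
their strong phases are understood. The mode $B^-\to\bar K^0\pi^-$ is a
favourable case, because the tree operators cannot produce it by emission. For
this reason its CP asymmetry is expected to be small, and its rate enters the
Fleischer--Mannel bound on the angle $\gamma$ \cite{FM}. Rescattering can
spoil both statements.

The LHCb measurement \cite{LHCb} and the short distance value with two-loop
current-current contributions \cite{Bell} are
\begin{equation}
{\cal A}_{CP}^{\rm exp}=(-2.8\pm0.9\pm0.9)\%,\qquad
{\cal A}_{CP}^{\rm SD}=(0.77^{+0.14+0.23}_{-0.15-0.22})\%.
\end{equation}
Estimates of the long distance part have been much larger. Donoghue et al.\
\cite{DGPS} argued that soft rescattering survives as $m_B\to\infty$. Falk et
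al.\ \cite{FKNP} found that $K\pi$ and $K\eta$ intermediate states allow an
asymmetry of $10$--$20\%$. Jin \cite{Jin} obtained $10\%$ from
$K^*\rho\to K\pi$ by pion exchange. The meson exchange picture was developed
systematically in \cite{CCS}, and it remains in use with a finite list of
channels \cite{KV,Duan}. A Regge model with many resonance pairs found that
they add coherently \cite{Zen}.

QCD factorization implies instead that the hadronic channels must cancel. Its
authors showed this implicitly, with quarks and gluons, and regarded the
cancellation as intractable in the hadronic language \cite{BBNS}. Ref.\
\cite{CCS} leaves open whether two-body and multi-body channels cancel each
other.

Here we derive the cancellation inside the meson exchange picture. The $B$
meson decays to $XY$, where $Y$ is the recoil meson and $X$ is {\it any} state
created by the light current. Then $X$ and $Y$ exchange a meson. The sum over
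$X$ is the discontinuity of a form factor, so Cauchy's theorem controls it.
The results are the bound (\ref{main}), valid for all spins, and the leading
term (\ref{allX}) for pion exchange.

Several ideas behind the argument are old. The physical reason is colour
transparency \cite{Bj}, which was expressed through hadronic sum rules for
nuclear reactions in \cite{FGMS}. The contour argument resembles Mandelstam's
cancellation of the Amati--Fubini--Stanghellini cut \cite{Man}.
Superconvergence of the pion form factor is also known \cite{DN}. To our
knowledge, the sum over channels and the resulting power of $m_B$ are new.\\

\noindent{\bf\large Effects of final state interaction summed over channels}\\

Without electroweak penguins, the two relevant amplitudes are
\begin{equation}
A(B^-\to\bar K^0\pi^-)=A_P-A_T^-e^{-i\gamma},\qquad
A(\bar B^0\to K^-\pi^+)=A_P-A_T^0e^{-i\gamma}.
\end{equation}
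Put $A_T^-/A_P=\epsilon e^{i\delta}$, and let $R$ be the ratio of the CP
averaged neutral and charged rates. Then
\begin{equation}
{\cal A}_{CP}=\frac{-2\epsilon\sin\gamma\sin\delta}
{1-2\epsilon\cos\gamma\cos\delta+\epsilon^2},\qquad
|\sin\gamma|\le(1+\epsilon)\sqrt R .
\label{obs}
\end{equation}
As in \cite{Jin}, we calculate the absorptive part $A_{res}$ that rescattering
gives to $A_T^-$.

The weak vertex is factorized,
\begin{equation}
A(B\to XY)={\cal G}\,\langle X|j_1^\mu|0\rangle\langle Y|j_{2\mu}|B\rangle,
\qquad {\cal G}=\frac{G_F}{\sqrt2}V_{ub}V_{us}^*a_1,
\end{equation}
with $j_1=(\bar su)_{V-A}$ and $j_2=(\bar ub)_{V-A}$. The colour suppressed
term has the same form with $a_2$, $(\bar uu)_{V-A}$ and $(\bar sb)_{V-A}$, and
is treated in the same way. We write $s=m_B^2$ and $\xi=F_0^{B\pi}(0)$, so that
\begin{equation}
|A_T^0|\simeq|{\cal G}|f_K\,\xi s .
\label{tree}
\end{equation}
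The rescattering proceeds as
\[
X(k_1)\to M_1(p_1)+M_3(q),\qquad Y(k_2)+M_3(q)\to M_2(p_2).
\]
Here $M_1,M_2$ are the final kaon and pion, in either order. The exchanged
meson $M_3$ has spin $J$, and $Y$ has spin $L$. The widths of $M_3$ and $Y$
are neglected. The masses $m_1,m_2,m_3,m_Y$ are positive and stay fixed as
$s\to\infty$, and $m_2<m_Y+m_3$ because $M_2$ is stable. The squared mass
$z=k_1^2$ of $X$ runs up to $z_m=(m_B-m_Y)^2$. In estimates we set the hadronic
scale to one, and $C$ denotes constants independent of $s$ and $z$.

We represent the polarization tensors of $M_3$ and $Y$ by powers of vectors
$\zeta$ and $e$, with $\zeta\cdot q=e\cdot k_2=0$. The general forms of
$U^\mu=\langle M_1M_3|j_1^\mu|0\rangle$ and $H^\mu=\langle Y|j_2^\mu|B\rangle$
are
\begin{align}
U^\mu&=(\zeta\cdot k_1)^{J-1}\big[u_1\zeta^\mu
+(\zeta\cdot k_1)(u_2k_1^\mu+u_3q^\mu)
+u_4\,\varepsilon^{\mu\nu\alpha\beta}\zeta_\nu k_{1\alpha}q_\beta\big],
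\label{U}\\
H^\mu&=(e\cdot k_1)^{L-1}\big[h_1\{(k_1\cdot k_2)e^\mu-(e\cdot k_1)k_2^\mu\}
+(e\cdot k_1)(h_2k_1^\mu+h_3k_2^\mu)\nonumber\\
&\hspace{3cm}
+h_4\,\varepsilon^{\mu\nu\alpha\beta}e_\nu k_{1\alpha}k_{2\beta}\big].
\label{H}
\end{align}
The $u_i$ and $h_i$ are functions of $z$. For spin zero the terms with $i=1,4$
are absent. We make two assumptions about these form factors.

\medskip\noindent{\bf (A)} The $u_i$ are analytic off the positive real axis.
Their discontinuities, including poles, are locally finite measures given by
unitarity,
\begin{equation}
\frac{{\rm Disc}\,U^\mu}{2\pi i}=\frac1{2\pi}\sum_X(2\pi)^4\delta^4(k_1-p_X)\,
T^*(M_1M_3\to X)\langle X|j_1^\mu|0\rangle ,
\label{unit}
\end{equation}
continued as usual below the $M_1M_3$ threshold. For some $0<\eta<1$ and all
$|z|\ge z_0$, up to the cut,
\begin{equation}
|u_1|\le C|z|^{-J+\eta},\qquad |u_{2,3,4}|\le C|z|^{-J-1+\eta}.
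\label{A}
\end{equation}

\noindent{\bf (B)} The $h_i$ are analytic for $|z|\le z_m$. With
$N=s/|s-z|$, they satisfy there
\begin{equation}
|h_{1,4}|\le C\xi\,s^{1/2-L}N^{L+2},\qquad
|h_{2,3}|\le C\xi\,s^{-L}N^{L+2}.
\label{B}
\end{equation}

These are the standard scaling laws, taken to hold for complex $z$. The QCD
counting rule \cite{BL,CZ} states that, in the rest frame of $k_1$,
$U^\mu=O(z^{-(1+|\lambda|)/2})$ up to logarithms, where $\lambda$ is the
helicity of $M_3$. A longitudinal $\zeta\cdot k_1$ is of order $z$, so this is
(\ref{A}) with any $\eta>0$. Likewise, the large recoil law \cite{LEET} states
that the helicity amplitudes of $H^\mu$ are $O(\xi m_BN)$ in the $B$ rest
frame. A longitudinal $e\cdot k_1$ is of order $s/N$, which gives (\ref{B}).
The $B$-like poles of the $h_i$ lie outside the disc $|z|\le z_m$.

We turn to the strong amplitude, and put $\tau=-q^2$. By meson exchange we mean
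the product of the two on-shell vertices, summed over the polarizations of
$M_3$ and multiplied by $F(\tau)/(m_3^2+\tau)$. The cut-off function $F$ is
the same for all $X$ and obeys the following condition.

\medskip\noindent{\bf (C)} Let $n=\max(J-1,0)$. Then $F$ has $n$ continuous
derivatives (for $n=0$, piecewise continuity suffices), and
$|F^{(j)}(\tau)|\le C(1+|\tau|)^{-L-1-j}$ for $j\le n$.

\medskip\noindent
This allows an exponential for all spins, the sharp cut-off of \cite{Jin} for
$J\le1$, and the squared monopole of \cite{CCS} for $L\le1$.

Let $V$ be the $YM_3M_2$ vertex, and define
\begin{equation}
W(z)=\sum_{\rm pol}V\,U^\mu H_\mu,\qquad
d\mu(z)=\frac{{\rm Disc}\,W(z)}{2\pi i}\,dz .
\end{equation}
The contraction is done at $q^2=m_3^2$, where
\begin{equation}
2k_1\cdot k_2=s-z-m_Y^2,\quad 2k_1\cdot q=z+m_3^2-m_1^2,\quad
2k_2\cdot q=m_2^2-m_Y^2-m_3^2 .
\label{prod}
\end{equation}
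There are only three independent momenta, so terms with an odd number of
$\varepsilon$ tensors vanish. Thus $W$ is a sum of products $u_ih_j$ with
polynomial coefficients. In the disc $|z|\le z_m$ its only singularities are
those of the $u_i$.

The absorptive part is
$\frac12\sum_X\int d\Phi\,T^*(M_1M_2\to XY)A(B\to XY)$. The phase space is
$d\Phi=(dz/2\pi)\,d\Phi_X\,d\tau/(16\pi m_B|{\bf p}_1|)$, and the sum over $X$
at fixed $z$ is exactly (\ref{unit}). Hence
\begin{equation}
A_{res}=\frac{\cal G}{32\pi m_B|{\bf p}_1|}\int_0^{z_m}Q(z)\,d\mu(z),\qquad
Q(z)=\int_{\tau_-(z)}^{\tau_+(z)}\frac{F(\tau)\,d\tau}{m_3^2+\tau}.
\label{res}
\end{equation}
This formula contains the states $X$ of every mass and multiplicity, with their
relative signs. To bound it we need one estimate for $W$ and two for $Q$.

To estimate $W$ we count the factors of $k_1$. The vertex $V$ and both spin
projectors contain only $k_2$ and $q$, whose scalar products are constants. By
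(\ref{prod}), each factor of $k_1$ then costs at most one power of $s$. The
$h_2$ term in (\ref{H}) has $L+1$ such factors and the other terms have $L$.
So by (\ref{B}), $H$ counts as $\xi sN^{L+2}$.

Let $v=|z|^{-J-1+\eta}$. The $u_3$ and $u_4$ terms in (\ref{U}) have $J$
factors of $k_1$ and count as $vs^J$. The $u_1$ term counts as
$v|z|s^{J-1}\le vs^J$. The $u_2$ term has one more factor, $k_1^\mu$, but
\[
k_1\cdot H=(e\cdot k_1)^L(h_2z+h_3\,k_1\cdot k_2)
\]
again counts only as $\xi sN^{L+2}$. Therefore
\begin{equation}
|W(z)|\le C\xi\,s^{J+1}N^{L+2}|z|^{-J-1+\eta},\qquad z_0\le|z|\le z_m .
\label{W}
\end{equation}
The same counting shows that the total variation of $\mu$ on $[0,z_0]$ is at
most $C\xi s^{J+1}$.

A single state $X$ of fixed mass generically reaches this size through $u_2$.
By (\ref{tree}) and (\ref{res}), it gives
\begin{equation}
|A_{res}/A_T^0|\sim s^{J-1}\qquad\mbox{(one channel)},
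\label{one}
\end{equation}
which is the familiar behaviour of spin $J$ exchange.

For $Q$ we need the limits of integration. Put $x=z/s$,
$a=1+(m_2^2-m_1^2)/s$, $b=1-x+m_Y^2/s$ and
$D=[(a^2-4m_2^2/s)(b^2-4m_Y^2/s)]^{1/2}$. Two-body kinematics gives
$\tau_\pm+m_2^2+m_Y^2=s(ab\pm D)/2$, and so
\begin{equation}
\tau_-+m_2^2+m_Y^2=\frac{2\,[a^2m_Y^2+m_2^2(b^2-4m_Y^2/s)]}{ab+D}
\ \ge\ \frac{a\,m_Y^2}{b}.
\label{tau}
\end{equation}

For large $s$ the pole stays at a fixed distance from the range of integration.
If $m_Y<m_2$, this follows from $\tau\ge-(m_2-m_Y)^2>-m_3^2$. If $m_Y\ge m_2$
and $z\ge m_1^2$, then $q\cdot(p_2+k_2)=m_2^2-m_Y^2\le0$ while
$q\cdot(p_1+k_1)=z-m_1^2\ge0$. This is impossible for timelike $q$, so
$\tau\ge0$. In the remaining case $z$ is bounded, and (\ref{tau}) gives
$\tau_-=O(1/s)$.

Fix $x_1<1$. For $0\le x\le x_1$, both $\tau_-$ and $\tau_+/s$ are smooth
functions of $x$, bounded with their derivatives uniformly in $s$, and
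$\tau_+/s$ is bounded away from zero. The powers of $s$ produced by
differentiating $\tau_+$ are compensated by the decrease in (C). The chain
rule then gives
\begin{equation}
|Q^{(j)}(z)|\le Cs^{-j},\qquad j\le n+1,\quad 0\le z\le x_1s .
\label{Q1}
\end{equation}
In the whole physical range $b\le2/N$, so the right side of (\ref{tau}) is at
least $am_Y^2N/2$. With (C) this gives
\begin{equation}
|Q(z)|\le CN^{-L-1},\qquad 0\le z\le z_m .
\label{Q2}
\end{equation}

We can now do the sum. For $S\le s/2$ define
\begin{equation}
\mu_n(S)=\frac1{n!}\int_0^S(S-z)^n\,d\mu(z)
=-\frac1{2\pi i\,n!}\oint_{|z|=S}(S-z)^nW(z)\,dz .
\label{fesr}
\end{equation}
The second form is Cauchy's theorem in the cut disc, and we use it for
$S\ge z_0$. On this circle $N\le2$. From (\ref{W}), and from the bound on the
total variation when $S<z_0$,
\begin{equation}
|\mu_n(S)|\le C\xi\,s^{J+1}(1+S)^{n-J+\eta}.
\label{mom}
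\end{equation}

Choose a smooth $\chi(x)$ equal to $1$ for $x\le1/4$ and to $0$ for $x\ge1/2$.
Split $Q$ into $Q_1=\chi Q$ and $Q_2=(1-\chi)Q$. For the first part insert
Taylor's formula,
\[
Q_1(z)=\frac{(-1)^{n+1}}{n!}\int_z^{s/2}(S-z)^n\,Q_1^{(n+1)}(S)\,dS,
\]
and exchange the integrations. Since $n-J+\eta>-1$, (\ref{Q1}) and (\ref{mom})
give
\begin{equation}
\Big|\int Q_1d\mu\Big|=\Big|\int_0^{s/2}Q_1^{(n+1)}\mu_n\,dS\Big|
\le C\xi s^{J-n}\int_0^{s/2}(1+S)^{n-J+\eta}dS\le C\xi s^{1+\eta}.
\end{equation}
The second part contains only heavy states and needs no cancellation. By
(\ref{W}) and (\ref{Q2}),
\begin{equation}
\Big|\int Q_2\,d\mu\Big|\le C\xi s^{\eta}\int_{s/4}^{z_m}\frac{s\,dz}{s-z}
\le C\xi s^{1+\eta}\ln s .
\end{equation}
We insert both parts in (\ref{res}), use $2m_B|{\bf p}_1|\simeq s$, and divide
by (\ref{tree}). This proves our main result. {\it Under (A), (B) and (C), for
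any spins $J$ and $L$,}
\begin{equation}
\boxed{\ |A_{res}/A_T^0|\le C\,s^{-1+\eta}\ln s\qquad
\mbox{(all channels $X$).}\ }
\label{main}
\end{equation}
With the QCD counting rule, $\eta$ is arbitrarily small and absorbs the
logarithm. By linearity the bound holds for any finite set of recoil and
exchanged mesons. Since $A_T^0/A_P$ carries no power of $m_B$, these terms
change both ${\cal A}_{CP}$ and the bound on $\gamma$ in (\ref{obs}) by only
$O(m_B^{-2+2\eta})$.

Compared with (\ref{one}), the sum has lost $J$ powers of $m_B^2$. The reason
is that $Q$ varies only on the scale $z\sim s$, while (\ref{A}) implies
\begin{equation}
\int_0^\infty z^j\,{\rm Disc}\,u_2(z)\,dz=0,\qquad j=0,\dots,J-1 .
\label{super}
\end{equation}
As an example, take $B^-\to K^-\pi^0\to\bar K^0\pi^-$ by $\rho$ exchange. This
channel alone multiplies the colour allowed $K^-\pi^0$ amplitude by a factor of
modulus $g_{\rho KK}g_{\rho\pi\pi}Q(0)/8\pi$, which is independent of $m_B$.
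But $X=K^-$ is just the kaon pole of $u_2$. By (\ref{super}), its residue is
cancelled by the $K_1$ resonances and the multi-body continuum. In general, for
$J\ge1$, whenever a finite list of channels gives a term of order $s^{J-1}$,
the omitted channels give the opposite term.

The proof has two immediate extensions. First, for $J\le1$ it uses only a
bound on $F$ itself. So $F$ may include a Regge factor
$(s/s_0)^{\alpha(-\tau)-J}$, as long as (C) holds uniformly in $s$. Second,
for an infinite tower of narrow resonances (\ref{A}) fails near the real axis.
Suppose it holds with an extra factor $(|z|/\ell)^k$, where $\ell$ is the
distance to the positive axis, and let $F$ be smooth with compact support.
By (\ref{tau}), $Q$ then vanishes above some $x_1s<s$, and no splitting is
needed. On the circle $\ell\ge|S-z|/2$, so (\ref{mom}) holds for
$n\ge\max(J-1,k)$ and (\ref{main}) follows again.

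Now consider the process of \cite{Jin}, with $M_1=\bar K^0$,
$M_2=M_3=\pi^-$ and $Y=\rho^0$. Here the leading term can be calculated. We have
$U^\mu=f_+(p_1-q)^\mu+f_-k_1^\mu$ with the usual $K\pi$ form factors, and
$f_-=\Delta(f_0-f_+)/z$ with $\Delta=m_K^2-m_\pi^2$. The vertex is
$g_{\rho\pi\pi}\,e\cdot(p_2+q)$. The form factor $A_0$ is defined by
$h_2z+h_3k_1\cdot k_2=2m_\rho A_0(z)$, and we take $A_0(0)$ to be of the same
order as $\xi$. We normalize the $h_i$ to the charged $\rho$. Up to a phase,
(\ref{prod}) gives $W=g_{\rho\pi\pi}(f_+w_++f_-w_-)/\sqrt2$, where
\begin{align}
w_+&=h_1[m_\rho^2(\Delta-z)-2m_\pi^2(s-z-m_\rho^2)]
+\sigma[\Delta h_2+\tfrac12(s-z+m_\rho^2)h_3],\nonumber\\
w_-&=2m_\rho A_0(z)\,\sigma,\qquad
\sigma=\tfrac12(s+z-m_\rho^2-2\Delta).
\end{align}
By (B), the functions $\hat w_\pm=w_\pm/(m_\rho A_0(0)s)$ are analytic and
bounded for $|z|\le x_1s$, and they tend to $1$ at fixed $z$. Put
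$d\nu={\rm Disc}(f_+\hat w_++f_-\hat w_-)\,dz/2\pi i$. At large $s$,
\begin{equation}
\left|\frac{A_{res}}{A_T^0}\right|\simeq\kappa\,|I|,\qquad
\kappa=\frac{g_{\rho\pi\pi}m_\rho A_0(0)}{16\sqrt2\,\pi f_K\,\xi\,m_B^2},
\qquad I=\int Q\,d\nu .
\end{equation}
We use the sharp cut-off $\tau<p_c^2$ of \cite{Jin}. Then $Q$ vanishes above
some $x_1s<s$, and $Q(0)\to Q_0=\ln(1+p_c^2/m_\pi^2)$.

The $K^*$ contributes $r/(m_{K^*}^2-z)$ to $f_+$, with
$r=g_{K^*K\pi}f_{K^*}m_{K^*}$. Its pole in $f_-$ is $-\Delta/m_{K^*}^2$ times
this. Thus
\begin{equation}
I_{K^*}\simeq r\,(1-\Delta/m_{K^*}^2)\,Q_0 .
\label{Kstar}
\end{equation}

For the full sum we use the asymptotic form factor \cite{BL}, again taken
uniformly in the phase of $z$:
\begin{equation}
-zf_+(z)=c(|z|)\,[1+o(1)],\qquad c(S)=8\pi\alpha_s(S)f_Kf_\pi .
\label{asym}
\end{equation}
Let $\nu_0(S)=\int_0^Sd\nu$, so that $I=-\int Q'(S)\nu_0(S)\,dS$. By (A),
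$f_-=O(z^{-2+\eta})$. The contour formula (\ref{fesr}) then shows that $\nu_0$
is bounded for $S\le x_1s$. By (\ref{Q1}), the range $S<s/\ln^2s$ contributes
only $O(1/\ln^2s)$ to $I$.

In the remaining range $c(S)=c(s)[1+o(1)]$. The contour integral of
$-c(S)\hat w_+(z)/z$ picks out $\hat w_+(0)\to1$, so that
$\nu_0(S)=c(s)[1+o(1)]$ uniformly. Since $\int|Q'|dS$ is bounded and
$c(s)\sim1/\ln s$, we obtain
\begin{equation}
I_{all}=8\pi\alpha_s(m_B^2)f_Kf_\pi\,Q_0\,[1+o(1)],\qquad
\frac{I_{all}}{I_{K^*}}\simeq
\frac{8\pi\alpha_s(m_B^2)f_Kf_\pi}{r\,(1-\Delta/m_{K^*}^2)} .
\label{allX}
\end{equation}
The cut-off, $g_{\rho\pi\pi}$ and the $B\to\rho$ form factors drop out of the
ratio. Eq.~(\ref{allX}) also shows that the power $m_B^{-2}$ in (\ref{main})
cannot be improved in general.

Ref.~\cite{Jin} uses Lagrangian vertices off the pion mass shell. At large $s$
this replaces (\ref{Kstar}) by
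\begin{equation}
I_{K^*}^{\rm off}=r\int_0^{p_c^2}d\tau\,
\frac{(m_{K^*}^2-m_K^2-\tau)(m_\rho^2-m_\pi^2-\tau)}
{m_{K^*}^2m_\rho^2\,(m_\pi^2+\tau)} .
\label{off}
\end{equation}
The two integrands differ by a polynomial in $\tau$, whose integral grows as
$p_c^4$. This difference has no pion pole. It is a local $K^*\rho K\pi$
interaction, which the $K^*$ and $\rho$ widths do not determine. Such local
terms are not part of (\ref{res}), and (\ref{main}) does not constrain them.

For a numerical illustration we take
\begin{equation}
\begin{array}{lll}
f_\pi=0.130\ {\rm GeV},&f_K=0.156\ {\rm GeV},&f_{K^*}=0.204\ {\rm GeV},\\
g_{\rho\pi\pi}=6.0,&g_{K^*K\pi}=4.57,&\alpha_s(m_B^2)=0.21,\\
\xi=0.26,&A_0(0)=0.36,&\gamma=66^\circ .
\end{array}
\end{equation}
The couplings correspond to widths of $150$ and $50$ MeV. These inputs give
$\kappa=0.021\ {\rm GeV}^{-2}$, $r=0.83\ {\rm GeV}^2$,
$c(m_B^2)=0.107\ {\rm GeV}^2$ and $I_{all}/I_{K^*}=0.18$. With $a_1=1$,
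$|V_{ub}V_{us}|=8\times10^{-4}$ and
$Br(B^-\to\bar K^0\pi^-)=2.4\times10^{-5}$, we have $|A_T^0/A_P|=0.15$.
Table 1 lists the amplitudes and the largest first order asymmetry that each
can produce, $2\sin\gamma\,|A_{res}/A_P|$.

\begin{center}
Table 1. Pion exchange with a recoiling $\rho^0$, at leading order in $1/m_B$
\\[2mm]
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{$|A_{res}/A_T^0|$}
&\multicolumn{2}{c|}{largest asymmetry}\\
\hline
$p_c$ (GeV)&1&2&1&2\\
\hline
$K^*$, off-shell vertices (\ref{off})&0.025&0.19&0.7\%&5\%\\
$K^*$, pion pole (\ref{Kstar})&0.049&0.066&1.3\%&1.8\%\\
all $X$, pion pole (\ref{allX})&0.009&0.012&0.2\%&0.3\%\\
\hline
\end{tabular}
\end{center}

The entry $0.19$ is close to the value $0.23$ found in \cite{Jin} at the same
cut-off, where $|A_T^0/A_P|$ was about twice ours. Roughly two thirds of this
entry comes from the local term. The last row is an asymptotic formula
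evaluated at the physical mass, and it should not be read as a precise
prediction. The pion form factor approaches its asymptotic form slowly
\cite{DN}, so the real cancellation may be much less complete. At finite $m_B$
one should use (\ref{res}), which needs only $f_\pm(z)$ on the side of $X$.

To summarize, the meson exchange contribution to $B\to K\pi$ can be summed over
all states of the light weak current. Under (A)--(C) its absorptive part is
$O(m_B^{-2+2\eta})$ for every exchanged spin, although single channels stay
constant for vector exchange and grow for tensor exchange. For pion exchange
the $K^*$ residue is replaced by $8\pi\alpha_sf_Kf_\pi$. This exhibits, with
hadrons alone, a cancellation of the kind that QCD factorization requires. We
have not controlled the infinite sums over recoil and exchanged mesons, which
may restore terms of order $1/m_B$. Pomeron exchange, charmed intermediate
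states and the dispersive part are also outside our result.

\end{document}
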